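\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\def\H{\mathscr H}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\Z{\mathbb Z}
\def\Sym{\mathfrak S}
\def\Std{\mathscr T^{std}}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\u{\mathfrak u}
\def\v{\mathfrak v}
\def\p{\mathfrak p}
\def\uc{\underline c}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\val}{val}

\title[Murphy bases and simple modules]{Murphy bases of cyclotomic Hecke algebras and isomorphisms between their simple modules}
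\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the Murphy-type cellular bases of the tower of generic cyclotomic Hecke algebras, degenerate or not. Up to equivalence, they correspond to the translation-invariant total orders on $\Z\times\{1,\ldots,\ell\}$. For any two of them we match the simple modules explicitly. This extends the isomorphisms of Rui and Song to all such bases, to positive characteristic and to roots of unity.
\end{abstract}
\sloppy\maketitle

\section{Introduction}

Fix $\ell\ge1$. We treat two cases together:
$$\begin{array}{lll}
\text{degenerate:}& R=\Z[\omega_1,\ldots,\omega_\ell],\ q=1,&\sigma(z)=z+1,\\[2pt]
\text{non-degenerate:}& R=\Z[q^{\pm1},\omega_1^{\pm1},\ldots,\omega_\ell^{\pm1}],&\sigma(z)=qz.
\end{array}$$
Let $\H_r^{\rm aff}$ be the $R$-algebra generated by $R[x_1,\ldots,x_r]$ and $T_1,\ldots,T_{r-1}$, subject to the braid relations, $(T_i-q)(T_i+1)=0$ and
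$$T_if-s_i(f)T_i=(\sigma(x_{i+1})-x_{i+1})\,\frac{f-s_i(f)}{x_{i+1}-x_i},\qquad f\in R[x_1,\ldots,x_r],$$
where $s_i=(i,i+1)\in\Sym_r$. The generic \emph{cyclotomic Hecke algebra} is
$$\H_r=\H_r^{\rm aff}/\langle(x_1-\omega_1)\cdots(x_1-\omega_\ell)\rangle .$$
By a \emph{specialization} we mean a homomorphism from $R$ to a field $\Bbbk$, with $q\ne1$ in the non-degenerate case. Its quantum characteristic $e\in\{2,3,\ldots,\infty\}$ is the least $e$ with $1+q+\cdots+q^{e-1}=0$ in $\Bbbk$.

A cellular basis \cite{GL} of $\H_r$ labels the simple modules of each specialization by $\ell$-partitions, and the labels depend on the basis. Rui and Song \cite{RS} modified the Murphy basis of \cite{DJM,AMR} in two ways. They permuted the parameters by $\xi\in\Sym_\ell$, and they used sign representations in the components selected by $\uc\in\{0,1\}^\ell$. For the degenerate algebra over $\mathbb C$, they proved that changing $\uc$ conjugates the selected components of the label, and that changing $\xi$ acts by a crystal isomorphism \cite[Theorems~5.3 and~5.9]{RS}. Their proof goes through category $\mathcal O$ for Lie superalgebras, and they left the root of unity case open.

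We solve the problem for every specialization, and for every family of cellular bases on which the $x_j$ act triangularly, as they do on Murphy's. We call such a family a \emph{Murphy system} (Definition~\ref{murphy}). No assumption is made on its posets. There are three steps.

First, we construct a Murphy system from each translation-invariant total order on $\Z\times\{1,\ldots,\ell\}$ (Theorem~\ref{exist}). There are infinitely many such orders when $\ell\ge2$, and $2^\ell\ell!$ of them account for the pairs $(\xi,\uc)$. Secondly, we prove that every Murphy system is equivalent to exactly one of these (Theorem~\ref{classify}). Equivalent systems have the same cell modules and the same labels. Thirdly, we determine the labels for each order and match them between any two orders (Theorems~\ref{main1} and~\ref{main2}). In particular, changing $\uc$ applies the Mullineux involution to the selected components (Corollary~\ref{rs}).

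The closest earlier constructions are those of Webster \cite{W1,W2} and Bowman \cite{Bo}. At a fixed root of unity, Bowman gives a graded cellular basis for each integral charge. Its simple modules are labelled by Uglov multipartitions \cite{Bo,Ke}; see also \cite{J}. Charges correspond to our orders with a single block. Our construction adapts the strands, ghosts and red lines of these papers to the ring $R$, and to orders whose blocks may run in opposite directions. Jacon and Lecouvey computed the crystal isomorphisms between charges \cite{JL2} and the effect of twisting all components at once \cite{JL1}. The orders themselves occur in the work of Barkley and Speyer on biclosed sets of affine roots \cite{BS}. We know of no earlier classification theorem for these bases.

Section~2 fixes notation and defines Murphy systems. Section~3 contains the construction and Section~4 the classification. The simple modules are compared in Section~5.

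\section{Cyclotomic Hecke algebras}

Let $\Lambda_{\ell,r}$ be the set of $\ell$-partitions of $r$, viewed as sets of nodes. The node $a=(u,v,k)$ lies in row $u$ and column $v$ of component $k$. Its \emph{diagonal} is $\delta(a)=(v-u,k)\in\mathcal D:=\Z\times\{1,\ldots,\ell\}$. For $\delta=(d,k)$, put $\delta+n=(d+n,k)$ and $\ct(\delta)=\sigma^d(\omega_k)$. Write $\ct(a)=\ct(\delta(a))$. The diagonals $\delta$ and $\delta+1$ are \emph{adjacent}. If $\nu$ has $n_\nu(\delta)$ nodes on $\delta=(d,k)$, then
\begin{equation}\label{h}
h_\nu(\delta):=[d=0]+n_\nu(\delta-1)+n_\nu(\delta+1)-2n_\nu(\delta)
\end{equation}
is $1$ if $\nu$ has an addable node on $\delta$, is $-1$ if it has a removable one, and is $0$ otherwise.

Let $\Std(\lambda)$ be the set of standard $\lambda$-tableaux. We write $\t(j)$ for the node containing $j$, and $\t_j=\{\t(1),\ldots,\t(j)\}$. Partial orders $\le$ on the sets $\Lambda_{\ell,j}$ induce one on tableaux: $\s\le\t$ if $\s_j\le\t_j$ for all $j$.

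Let $K$ be the fraction field of $R$, and let $\doteq$ denote equality up to a unit of $R$. We recall some facts from \cite{AK,AMR}. The algebra $\H_r$ is free over $R$ and over $\H_{r-1}$, and $K\otimes\H_r=\bigoplus_\lambda\End_K V^\lambda$. The module $V^\lambda$ has a basis $\{f_\t\mid\t\in\Std(\lambda)\}$ with $x_jf_\t=\ct(\t(j))f_\t$ and $T_jf_\t\in Kf_\t+Kf_{s_j\t}$. The eigenvalues determine $\t$. Let $*$ be the anti-involution fixing the generators. Then $V^\lambda$ has a non-degenerate $*$-invariant symmetric form, unique up to a scalar, and the $f_\t$ are orthogonal.

The standard symmetrizing trace $\tau:\H_r\to R$ is $\sum_\lambda\mathbf s_\lambda^{-1}\operatorname{tr}_{V^\lambda}$. By \cite{M1,Z}, the Schur elements satisfy $\mathbf s_\emptyset=1$ and
\begin{equation}\label{schur}
\mathbf s_{\nu+a}\doteq\mathbf s_\nu\prod_{\delta\ne\delta(a)}(\ct(a)-\ct(\delta))^{h_\nu(\delta)} .
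\end{equation}

All our cellular bases have the form $\{m_{\s\t}\mid\s,\t\in\Std(\lambda),\ \lambda\in\Lambda_{\ell,r}\}$, with anti-involution $*$ and left cell modules $S(\lambda)\subset V^\lambda$. If $\phi_\lambda$ is the form on $S(\lambda)=\bigoplus Rm_\s$, then $m_{\s\t}$ acts on $V^\lambda$ as $m_\s\phi_\lambda(m_\t,-)$. It kills $V^\mu$ unless $\mu\ge\lambda$. For a specialization, put $D(\lambda)=(\Bbbk\otimes S(\lambda))/\operatorname{rad}\phi_\lambda$.

The \emph{layer} $\L(\lambda)\subset\End_KV^\lambda$ is the $R$-span of the images of the $m_{\s\t}$ of shape $\lambda$. Two cellular bases are \emph{equivalent} if they have the same layers.

\begin{lemma}\label{layer}
\begin{enumerate}
\item Let $\{m_{\s\t}\}$ be an $R$-basis of $\H_r$ with $m_{\s\t}^*=m_{\t\s}$. Suppose that each $m_{\s\t}$ of shape $\lambda$ kills $V^\mu$ unless $\mu\ge\lambda$, and acts on $V^\lambda$ as $m_\s\otimes\varphi_\t$ for vectors $m_\s$ and linear forms $\varphi_\t$. Then the basis is cellular.
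\item For a cellular basis, the span $\H_r^{\ge\lambda}$ of the elements of shape $\ge\lambda$ is the annihilator of $\bigoplus_{\mu\not\ge\lambda}V^\mu$. Hence cellular bases with the same poset are equivalent.
\item Equivalent bases have isomorphic modules $S(\lambda)$, and isomorphic modules $D(\lambda)$ for every specialization.
\end{enumerate}
\end{lemma}
\begin{proof}
By counting dimensions, the elements with shapes in an upper set $\Omega$ span $\bigoplus_{\mu\in\Omega}\End V^\mu$ over $K$. This gives (b), as $\L(\lambda)$ is the image of $\H_r^{\ge\lambda}$. In (a), it also shows that the $m_\s$ are a $K$-basis of $V^\lambda$. If $hm_\s=\sum z_\u m_\u$, then $hm_{\s\t}-\sum z_\u m_{\u\t}$ is a $K$-combination of elements of shape $>\lambda$. All coefficients lie in $R$ because we have an $R$-basis. This proves (a).

For (c), let $S,S'$ be the two cell modules. Choose $f\in V^\lambda$ with $\phi_\lambda(S,f)=R$. Then $S=\L(\lambda)f=IS'$ for a fractional ideal $I$. Since $S$ is free, $I$ is invertible, and so it is principal. After rescaling, $S=S'$. The two forms are proportional, and equality of layers makes the factor a unit.
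\end{proof}

The next definition says that the $x_j$ are Jucys--Murphy elements in the sense of \cite{M2}, for the induced order on tableaux.

\begin{Defn}\label{murphy}
A \emph{Murphy system} consists, for every $r\ge0$, of a partial order $\le$ on $\Lambda_{\ell,r}$ and a cellular $R$-basis $\{m_{\s\t}\}$ of $\H_r$ for this poset, such that
$$x_jm_\s\in\ct(\s(j))\,m_\s+\sum_{\u>\s}Rm_\u$$
in each cell module, for all $j$ and $\s$. Two systems are \emph{equivalent} if their bases are equivalent for every $r$.
\end{Defn}

A total order $\prec$ on $\mathcal D$ is \emph{translation-invariant} if $\alpha\prec\beta$ implies $\alpha+1\prec\beta+1$. Such orders have a simple structure (cf.\ \cite{BS}). If a diagonal of component $k'$ lies between two adjacent diagonals of component $k$, then by translation the two components interlace. So $\mathcal D$ is a union of intervals, called \emph{blocks}, each made of some number $l$ of components. A block is order-isomorphic to $\Z$, with $\delta\mapsto\delta+1$ acting as translation by $l$ or by $-l$. We call the block \emph{increasing} or \emph{decreasing} accordingly.

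Write $\lambda\unlhd\mu$ if there is a bijection $\beta:\lambda\to\mu$ with $\delta(a)\preceq\delta(\beta(a))$ for all $a$. This is a partial order, because the numbers $n_\lambda(\delta)$ determine $\lambda$.

\section{Cellular bases from translation-invariant orders}

In this section we fix a translation-invariant order $\prec$ and construct a Murphy system for $\unlhd$.

Let $P=R[x_1,\ldots,x_r]$, and obtain $\tilde P$ by inverting all $x_i-x_j$. In $\tilde P\rtimes\Sym_r$, put
$$\partial_{ij}=(x_i-x_j)^{-1}(1-(i,j)),\qquad\zeta_{ij}=x_j-\sigma(x_i).$$
The nil-Hecke algebra $N\!H_r$ is generated by $P$ and the $\partial_{ij}$. The polynomial representation identifies $\H_r^{\rm aff}$ with the subalgebra generated by $P$ and the elements
\begin{equation}\label{T}
T_i=q+\zeta_{i,i+1}\partial_{i,i+1}.
\end{equation}

A \emph{graph} is a set $G$ of pairs $(i,j)$ with $1\le i\ne j\le r$. Put $\zeta_G=\prod_{(i,j)\in G}\zeta_{ij}$ and $G_0=\{(i,j)\mid i<j\}$. A \emph{morphism} $G\to G'$ is an element $\sum f_ww\in N\!H_r$ with $f_w\in\zeta_{G'\setminus wG}\tilde P$ for all $w$. Morphisms compose, since
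$$G''\setminus w'wG\subset(G''\setminus w'G')\cup w'(G'\setminus wG).$$
We use four kinds of \emph{elementary} morphisms: polynomials $G\to G$, permutations $w:G\to wG$, the elements $\iota_{G'G}=\zeta_{G'\setminus G}:G\to G'$, and $\partial_{ij}:G\to G$ when $(i,j)G=G$.

Let $\dagger$ be the anti-involution that fixes $\tilde P$ and sends $w$ to $\operatorname{sgn}(w)w^{-1}$. For $B:G\to G'$, put $B^*=\zeta_GB^\dagger\zeta_{G'}^{-1}$. This is an involution reversing composition. It fixes polynomials and the $\partial_{ij}$, sends $w$ to $\pm w^{-1}$, and sends $\iota_{G'G}$ to $\iota_{GG'}$.

The next lemma is a form of the residue construction of \cite{GKV}.

\begin{lemma}\label{gkv}
The endomorphism algebra of $G_0$ is $\H_r^{\rm aff}$, and $*$ is its usual anti-involution.
\end{lemma}
\begin{proof}
Each $T_i$ is an endomorphism. It is fixed by $*$ because $\zeta_{G_0}/\zeta_{i,i+1}$ is $s_i$-invariant. Conversely, let $\sum f_ww$ be an endomorphism, and take $w$ of maximal length with $f_w\ne0$. Put $\Delta_w=\prod_{(i,j)\in G_0\setminus wG_0}(x_j-x_i)$. The basis $\{\partial_w\}$ of $N\!H_r$ shows that $\Delta_wf_w\in P$. By unique factorization, $\zeta_{G_0\setminus wG_0}$ divides $\Delta_wf_w$ in $P$. The leading term of $T_w$ is $\zeta_{G_0\setminus wG_0}\Delta_w^{-1}w$. So we can subtract an element of $PT_w$ and use induction.
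\end{proof}

Put $V^\mu(G)=\operatorname{Hom}(G_0,G)\otimes_{\H_r^{\rm aff}}V^\mu$. Morphisms act on these spaces, and $V^\mu(G_0)=V^\mu$. Symmetric polynomials act by scalars. Hence $V^\mu(G)$ is a sum of generalized weight spaces $V^\mu(G)_{\mathbf d}$, where $\mathbf d=(\delta_1,\ldots,\delta_r)$ lists the diagonals of the nodes of $\mu$ and $x_i$ has eigenvalue $\ct(\delta_i)$.

Order $\mathcal D\times\Z$ lexicographically, and adjoin points $o_1>\cdots>o_r$ below all its elements. Let $\sigma$ fix the $o_i$ and send $(\delta,n)$ to $(\delta+1,n)$. This bijection preserves the order, because $\prec$ is translation-invariant. The \emph{position} of $a=(u,v,k)$ is $p(a)=(\delta(a),-u-v)$, and we put $\theta_k=((0,k),0)$. A \emph{configuration} is a tuple $p=(p_1,\ldots,p_r)$ in which each $p_i$ is $o_i$ or the position of a node. Define
$$G(p)=\{(i,j)\mid i\ne j,\ p_j<\sigma p_i\},\qquad Y_p=\prod_{i,k:\ p_i>\theta_k}(x_i-\omega_k).$$
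Note that $G(o_1,\ldots,o_r)=G_0$. By parity, $p_j\ne\sigma p_i$ for $i\ne j$.

\begin{lemma}\label{weights}
Suppose that $V^\mu(G(p))_{\mathbf d}\ne0$.
\begin{enumerate}
\item This space has dimension one.
\item If $i\ne j$ and $p_i=p_j$, then $\delta_i\ne\delta_j$.
\item If $Y_p$ is non-zero at $\mathbf d$ and $p_i=p(a)$, then $\delta_i\succeq\delta(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\delta_i=(d_i,k_i)$ and $y_i=\sigma^{-d_i}p_i$. Choose any $w$ with $y_{w(1)}\ge\cdots\ge y_{w(r)}$. The polynomial $\zeta_{ij}$ vanishes at $\mathbf d$ only if $\delta_j=\delta_i+1$. In that case $y_i\ne y_j$, and
$$(i,j)\in G(p)\iff y_j<y_i\iff(i,j)\in wG_0 .$$
So the morphisms $\iota$ between $G(p)$ and $wG_0$ are invertible on the $\mathbf d$-weight spaces. Our space is therefore isomorphic to the weight space of $V^\mu$ for $(\delta_{w(1)},\ldots,\delta_{w(r)})$, and this sequence comes from a standard tableau. This proves (a).

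If (b) failed, we could choose $w$ so that $i$ and $j$ are consecutive. But consecutive entries of a standard tableau lie on different diagonals.

For (c), let $j$ be the first of $w(1),w(2),\ldots$ with $k_j=k_i=:k$. Then $\delta_j=(0,k)$, so $x_j-\omega_k$ is not a factor of $Y_p$. Thus $y_i\le y_j=p_j<\theta_k$, and $p_i<\sigma^{d_i}\theta_k=(\delta_i,0)$.
\end{proof}

For $\t\in\Std(\lambda)$, let $p^n=(p(\t(1)),\ldots,p(\t(n)),o_{n+1},\ldots,o_r)$. Pass from $p^{n-1}$ to $p^n$ by raising the $n$th coordinate, halting at each $p(\t(j))$ with $j<n$ that lies on the way. Let $C_n:G(p^{n-1})\to G(p^n)$ be the composite of a morphism $\iota$ for each move and of $\partial_{nj}$ for the halt at $p(\t(j))$. Every halt satisfies
\begin{equation}\label{halt}
\delta(\t(j))\prec\delta(\t(n)),
\end{equation}
since earlier nodes on the same diagonal have higher positions.

Number the nodes of $\lambda$ once and for all. Let $p^\lambda$ be the resulting configuration and $Y_\lambda=Y_{p^\lambda}$. Let $w_\t$ be the permutation taking $p^r$ to $p^\lambda$. Define
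\begin{equation}\label{mst}
B_\t=w_\t C_r\cdots C_1,\qquad m^\prec_{\s\t}=B_\s^*\,Y_\lambda\,B_\t .
\end{equation}
By Lemma~\ref{gkv}, $m^\prec_{\s\t}$ defines an element of $\H_r$, and $(m^\prec_{\s\t})^*=m^\prec_{\t\s}$.

\begin{lemma}\label{triang}
Let $\s,\t\in\Std(\lambda)$ and $\u,\v\in\Std(\mu)$.
\begin{enumerate}
\item If $f_\u$ occurs in $m^\prec_{\s\t}f_\v$, then $\u\unrhd\s$ and $\v\unrhd\t$.
\item The element $m^\prec_{\s\t}$ acts on $V^\lambda$ as $m_\s\otimes\varphi_\t$, for some vectors $m_\s$ and linear forms $\varphi_\t$.
\item The coefficient $\gamma_\t$ of $f_\t$ in $m^\prec_{\t\t}f_\t$ satisfies
$$\gamma_\t\doteq\prod_{n=1}^r\ \prod_{\delta\prec\delta(\t(n))}(\ct(\t(n))-\ct(\delta))^{h_{\t_{n-1}}(\delta)}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{weights}(b), each $\partial_{nj}$ acts as $(x_n-x_j)^{-1}-(x_n-x_j)^{-1}(n,j)$. Expand $B_\t$ and $B_\t^*$ accordingly. Each term sends weight vectors to weight vectors.

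Along the path defining $B_\t$, each $Y_p$ divides the next, and it commutes with the transposition used at a halt $p$. Hence, in each term of $Y_\lambda B_\t$ or of $B_\t^*Y_\lambda$, a factor $Y_{p^n}$ can be moved to the stage $p^n$. A non-zero term therefore satisfies Lemma~\ref{weights}(c) at every stage $p^n$.

If we start from $f_\v$, the first $n$ entries of the weight at stage $p^n$ list the diagonals of $\v_n$. So $Y_\lambda B_\t f_\v\ne0$ implies $\v\unrhd\t$. Taking adjoints gives the other half of (a).

If a rearrangement of a sequence is termwise $\succeq$ that sequence, the two are equal. So $Y_\lambda$ is non-zero on at most one weight space of $V^\lambda(G(p^\lambda))$. With Lemma~\ref{weights}(a), this gives (b).

For the same reason, a term contributing to $\gamma_\t$ has the weight of $\t$ at every stage $p^n$, in both halves of \eqref{mst}. By \eqref{halt}, a term of $C_n$ or $C_n^*$ containing a transposition changes the $n$th entry of this weight. So only the term without transpositions contributes.

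Let $a=\t(n)$ and $b=\t(j)$ with $j<n$. During $C_n$, the pair $(j,n)$ leaves the graph if and only if $\delta(b)+1\prec\delta(a)$. The pair $(n,j)$ enters it if and only if $\delta(b)-1\prec\delta(a)$. Here we use that, if $b$ is on a diagonal adjacent to $\delta(a)$, then $u+v$ is smaller for $b$ than for $a$. No other pairs change. Also $\iota_{G'G}^*\iota_{G'G}=\zeta_{G\triangle G'}$. So, up to units, $b$ contributes
\begin{itemize}
\item $\ct(a)-\ct(\delta(b)\pm1)$ whenever $\delta(b)\pm1\prec\delta(a)$,
\item $(\ct(a)-\ct(b))^{-2}$ whenever $\delta(b)\prec\delta(a)$.
\end{itemize}
Finally, $Y_\lambda$ contributes $\ct(a)-\omega_k$ whenever $(0,k)\prec\delta(a)$. Now (c) follows from \eqref{h}.
\end{proof}

We obtain a basis by pairing with the opposite order, as is done for Murphy bases in \cite{EM,RS}.

\begin{Theorem}\label{exist}
For every translation-invariant order $\prec$, the elements $m^\prec_{\s\t}$ form a Murphy system for $\unlhd$.
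\end{Theorem}
\begin{proof}
Let $m'_{\u\v}$ and $\gamma'_\t$ be defined by the opposite order. By Lemma~\ref{triang}(a), $\tau(m^\prec_{\s\t}m'_{\v\u})=0$ unless $\u\unrhd\s$ and $\v\unrhd\t$. Moreover, only the $(\s,\t)$ matrix entry of $m^\prec_{\s\t}$ on $V^\lambda$ contributes to $z_{\s\t}:=\tau(m^\prec_{\s\t}m'_{\t\s})$. By Lemma~\ref{triang}(b),(c) and \eqref{schur},
$$z_{\s\t}z_{\t\s}=\mathbf s_\lambda^{-2}\gamma_\s\gamma_\t\gamma'_\s\gamma'_\t\doteq1 .$$
Both factors lie in $R$, so they are units. The pairing matrix is thus invertible over $R$, and its size is the rank of $\H_r$. Hence the $m^\prec_{\s\t}$ form a basis. It is cellular by Lemma~\ref{layer}(a). By Lemma~\ref{triang}, $m_\s\in K^\times f_\s+\sum_{\u\rhd\s}Kf_\u$, which gives the required action of the $x_j$.
\end{proof}

We now locate the bases of \cite{RS}. Let $\xi\in\Sym_\ell$ and $\uc\in\{0,1\}^\ell$. Put $[\lambda]=(a_1,\ldots,a_\ell)$, where $a_k=|\lambda^{(1)}|+\cdots+|\lambda^{(k)}|$. Define
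$$\pi_\lambda=\prod_{k<\ell}\prod_{j\le a_k}(x_j-\omega_{\xi(k+1)}),\qquad m^{\xi,\uc}_{\s\t}=T_{d(\s)}^*\,\pi_\lambda\,x_\lambda^{\uc}\,T_{d(\t)} .$$
Here $d(\t)$ takes the row-reading tableau to $\t$. The element $x^{\uc}_\lambda$ is the product over $k$ of $\sum T_w$ if $c_k=0$ and of $\sum(-q)^{-l(w)}T_w$ if $c_k=1$, summed over the row stabilizer of component $k$. The four families in \cite[Corollary~2.2]{RS} are special cases.

Let $\prec_{\xi,\uc}$ be the order whose blocks, from highest to lowest, are the single components $\xi(1),\ldots,\xi(\ell)$, with $\xi(k)$ increasing if and only if $c_k=0$. Let component $\xi(k)$ of $\hat\lambda$ be $\lambda^{(k)}$ if $c_k=0$, and its conjugate if $c_k=1$.

\begin{Prop}\label{rsbasis}
The $m^{\xi,\uc}_{\s\t}$ form a cellular basis of $\H_r$. After the relabelling $\lambda\mapsto\hat\lambda$, it is equivalent to the basis attached to $\prec_{\xi,\uc}$.
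\end{Prop}
\begin{proof}
For $\uc=0$ these elements form a basis \cite{DJM,AMR}. The span of those with a fixed $[\lambda]$ does not depend on $\uc$, since the level one Murphy basis and its sign twist are both bases. So we have a basis for every $\uc$.

The element $\pi_\lambda$ kills $f_\t$ unless, for each $k$, the entries $1,\ldots,a_k$ lie in components $\xi(1),\ldots,\xi(k)$. So $\pi_\lambda V^{\hat\mu}=0$ unless $[\mu]\ge[\lambda]$ termwise. If $[\mu]=[\lambda]$, then $\pi_\lambda V^{\hat\mu}$ is the outer tensor product of the level one modules for the components of $\hat\mu$. By Young's rule, $x_\lambda^{\uc}$ kills it unless each $\mu^{(k)}$ dominates $\lambda^{(k)}$, and has rank one on it if $\mu=\lambda$.

Declare $\hat\lambda\le\hat\mu$ if $[\lambda]<[\mu]$ in the termwise order, or if $[\lambda]=[\mu]$ and $\hat\lambda\unlhd\hat\mu$. This refines $\unlhd$, and Lemma~\ref{layer}(a),(b) apply.
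\end{proof}

\section{Classification of Murphy systems}

Fix a Murphy system. We refine its partial orders to total orders, which changes neither the axioms nor the layers. We shall recover an order on $\mathcal D$ by comparing $\nu+a$ with $\nu+b$. The argument works at one height one prime $\p$ of $R$ at a time. Put $\O=R_\p$, with valuation $\val$.

Call $\lambda$ a \emph{core} if $\val\mathbf s_\lambda=0$. By the Schur relations \cite[\S7.2]{GP}, $V^\lambda$ then belongs to a direct factor of $\O\otimes\H_r$ which is a full matrix algebra over $\O$. So it has a unique stable $\O$-lattice up to scalars, and this lattice is projective. By \eqref{schur}, every $\ell$-partition is a core unless $\p$ has one of two types.

\smallskip
\emph{Type I:} $\p=(\ct(0,k)-\ct(m,k'))$ with $k\ne k'$. Put
\begin{equation}\label{beta}
Z=\{\lambda^{(k)}_j-j+m\mid j\ge1\},\qquad Z'=\{\lambda^{(k')}_j-j\mid j\ge1\}.
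\end{equation}
Adding a node on $(d,k)$ changes both $|Z\setminus Z'|$ and $|Z'\setminus Z|$ by $h_\lambda(d+m,k')$, and symmetrically for $k'$. So \eqref{schur} gives $\val\mathbf s_\lambda=\min(|Z\setminus Z'|,|Z'\setminus Z|)$. Thus $\lambda$ is a core if and only if $Z$ and $Z'$ are nested.

\smallskip
\emph{Type II:} $\p$ is generated by a prime number $e$ in the degenerate case, or by a cyclotomic polynomial $\Phi_e(q)$ with $e\ge2$ otherwise. By the hook formula for level one Schur elements, $\lambda$ is a core if and only if its components are $e$-cores.

\smallskip
In both types, every finite set of nodes lies in a core. From now on $\p$ has one of these types. The \emph{residue} of a node or diagonal is its content modulo $\p$, and $\equiv$ denotes equality of residues. Adjacent diagonals have different residues. Any two distinct non-adjacent diagonals have the same residue for a suitable $\p$.

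Let $\kappa$ be a core containing all the nodes under discussion, and let $S=\O\otimes S(\kappa)$. By Definition~\ref{murphy}, we may scale the $f_\t$ so that
$$m_\t\in f_\t+\sum_{\u>\t}Kf_\u .$$
Put $g(\t)=\val\phi_\kappa(f_\t,f_\t)$. For $X\subset\Std(\kappa)$, let $V_X$ be the span of the $f_\t$ with $\t\in X$.

Suppose that $X$ is defined by prescribing the shapes $\t_j$ for $j$ in some set $J$. Let $\Omega$ be the upper set of tableaux whose shapes at $j\in J$ are at least the prescribed ones. Let $S_X$ be the projection of $S\cap V_\Omega$ to $V_X$. This lattice is stable under all $x_j$, and under $T_j$ for $j\notin J$. It has a basis which is unitriangular in the $f_\t$. So its Gram determinant has valuation $\sum_{\t\in X}g(\t)$. The last two statements also hold for the direct summand of $S_X$ with a given residue sequence.

\begin{lemma}\label{add}
Let $|\mu|=j$ and $X(\mu)=\{\t\mid\t_j=\mu\}$. Write $V_{X(\mu)}=V^\mu\otimes W$. Then $S_{X(\mu)}=\L(\mu)S=S(\mu)\otimes N$ for an $\O$-lattice $N\subset W$. On $X(\mu)$, the function $g$ is the sum of a function of $\t(1),\ldots,\t(j)$ and a function of the remaining entries.
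\end{lemma}
\begin{proof}
The module $S$ is projective over $\O\otimes\H_j$. By Lemma~\ref{layer}(b), its intersection with the sum of the isotypic components of type $\ge\mu$ is therefore $\H_j^{\ge\mu}S$. Projecting gives $S_{X(\mu)}=\L(\mu)S$. This has the form $S(\mu)\otimes N$, because $\L(\mu)$ is spanned by the maps $m_\s\phi_\mu(m_\t,-)$.

Write $\t=(\t',\t'')$ for the two parts of $\t$. Then $\O f_\t$ is the set of $\t$-components of the vectors of $S_{X(\mu)}$ supported on $\{\u\ge\t\}$. This set of tableaux is a product. So $f_\t$ is a unit multiple of a pure tensor whose factors depend only on $\t'$ and on $\t''$. The form on $V^\mu\otimes W$ is a product form, and the result follows.
\end{proof}

\begin{lemma}\label{local}
Suppose that two Murphy systems order $\nu+a$ and $\nu+b$ alike whenever $a\equiv b$ are addable nodes of $\nu$. Then their layers agree at $\p$.
\end{lemma}
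\begin{proof}
Use primes for the second system. Choose a core $\kappa\supset\mu$, and rescale so that $S'=S$. Compare tableaux with the same residue sequence by their shapes at the last $j$ where these differ. Those shapes have the form $\nu+a$ and $\nu+b$ with $a\equiv b$. So both systems give the same total order, and both bases of each residue summand of $S$ are triangular for it. Hence $\O f'_\t=\O f_\t$ for all $\t$.

Define the volume of a lattice in $V_X$ as the valuation of its determinant in the basis $f_\t$. Let $j=|\mu|$ and $\Omega=\{\t\mid\t_j\ge\mu\}$. Filter $S\cap V_\Omega$ by the second order on the shape $\t_j$. The graded pieces are sublattices of the $S'_{X(\lambda)}$ with $\lambda\ge\mu$. The lattices $S\cap V_\Omega$ and $S'_{X(\lambda)}$ all have volume zero, so these inclusions are equalities. In particular $S'_{X(\mu)}\subset S_{X(\mu)}$, and equality holds by volume.

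By Lemma~\ref{add}, $S'(\mu)\otimes N'=S(\mu)\otimes N$. So the two cell modules are proportional over $\O$, and $\O\L'(\mu)=z\,\O\L(\mu)$ for some $z\in K$. Since $\L'(\mu)S=\L(\mu)S$, $z$ is a unit.
\end{proof}

Let $a\ne b$ be addable nodes of $\nu$, and $j=|\nu|$. Take $\t$ with $\t_j=\nu$, $\t(j+1)=a$ and $\t(j+2)=b$. Put
$$\rho_\nu(a,b)=g(\t)-g(s_{j+1}\t),\qquad\psi_\nu(a,b)=\pm\val(\ct(a)-\ct(b)),$$
with sign $+$ if and only if $\nu+a>\nu+b$. By Lemma~\ref{add}, $\rho_\nu(a,b)$ does not depend on $\t$. Both functions are antisymmetric.

For $a=(u,v,k)$, let $a^+$ be $(u-1,v,k)$ if this is a removable node of $\nu$, and $(u,v+1,k)$ otherwise. Let $a^-$ be $(u,v-1,k)$ if this is removable, and $(u+1,v,k)$ otherwise. Then $a^\pm$ lies on $\delta(a)\pm1$, and it is either removable from $\nu$ or addable to $\nu+a$.

\begin{lemma}\label{rho}
\begin{enumerate}
\item If $a\equiv b$, then $\rho_\nu(a,b)=2\psi_\nu(a,b)$. Moreover, $\psi_{\nu+c}(a,b)=\psi_\nu(a,b)$ for each further addable node $c\equiv a$ of $\nu$.
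\item If $a\not\equiv b$, then $\rho_\nu(a,b)=-\psi(a^+,b)-\psi(a^-,b)$. Here $\psi(a^\pm,b)$ is zero if $a^\pm\not\equiv b$. Otherwise it is taken at $\nu-a^\pm$ if $a^\pm\in\nu$, and at $\nu+a$ if not.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A$ be a set of $n\in\{2,3\}$ addable nodes of $\nu$ with the same residue. Let $X$ consist of $n!$ tableaux which add $A$ directly after $\nu$ and agree elsewhere. The $\zeta_{ij}$ in the corresponding $n$ variables are invertible on $S_X$. By \eqref{T}, $S_X$ and its dual lattice are modules over $N\!H_n$. This algebra is the endomorphism ring of the polynomial ring over the symmetric polynomials. Hence $S_X$ is the quotient of the polynomial ring by a central character, and its dual lattice is a scalar multiple of it. In particular, $S_X$ is free over $\O[z]/\prod_{a\in A}(z-\ct(a))$, where $z=x_{|\nu|+1}$.

Let $X_a\subset X$ consist of the tableaux adding $a$ first, and let $L_a$ be the projection of $S_X$ to $V_{X_a}$. Freeness gives
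$$S_X\cap V_{X_a}=\prod_{b\ne a}(\ct(a)-\ct(b))\,L_a,\qquad S_{X_a}=\prod_{b:\ \nu+b<\nu+a}(\ct(a)-\ct(b))\,L_a .$$
The dual of $L_a$ is the intersection of $V_{X_a}$ with the dual of $S_X$. Comparing Gram determinants, the mean of $g$ on $X_a$ is $\bar g+\sum_{b\ne a}\psi_\nu(a,b)$, where $\bar g$ is its mean on $X$. For $n=2$ this is the first claim.

For $n=3$, the tableau adding $a,b,c$ in that order therefore has
\begin{equation}\label{three}
g=\bar g+\psi_\nu(a,b)+\psi_\nu(a,c)+\psi_{\nu+a}(b,c).
\end{equation}
Exchange $a$ and $b$ and use the first claim. We find that $\psi_{\nu+a}(b,c)-\psi_\nu(b,c)$ is symmetric in $a,b$. It is also antisymmetric in $b,c$, so it is zero.

(b) Let $i$ and $i'$ be the residues of $b$ and $a$. Let $N$ be the set of those $a^\pm$ with residue $i$. Put $N_-=N\cap\nu$, $N_+=N\setminus\nu$ and $n=|N|+1$. Let $X$ consist of tableaux which add $N\cup\{a,b\}$ directly after $\nu\setminus N_-$, in all possible orders, and agree elsewhere. The only constraints are that $N_-$ precedes $a$ and that $N_+$ follows it. So $X=X_1\sqcup X_2$ has two residue sequences, according as $b$ follows or precedes $a$.

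Every finite dimensional $\H^{\rm aff}_{n+1}$-module $M$ over the residue field satisfies the Serre relation (see \cite{G} and \cite[Chapter~9]{K2})
$$\sum_{l=0}^n(-1)^l\binom nl\dim M[i^l\,i'\,i^{n-l}]=0,$$
where $M[\,\cdot\,]$ denotes a generalized weight space. If only our two sequences occur in $M$, this fixes the ratio of their multiplicities. Scale the form so that $S_X$ lies in its dual $S_X^\vee$, and apply the relation to $S_X/\p S_X$ and to the composition factors of $S_X^\vee/S_X$. The lengths of the two residue summands of $S_X^\vee/S_X$ are the valuations of the two Gram determinants. It follows that $g$ has the same mean on $X_1$ and on $X_2$.

Take $\t\in X_1$ with $b$ directly after $a$, and let $\t'$ exchange them. By (a) and \eqref{three},
$$g(\t)=z_0+\sum_{a'\in N_+}\psi(b,a'),\qquad g(\t')=z_0+\sum_{a'\in N_-}\psi(a',b).$$
Here $z_0$ is the common mean plus the contribution of a pair inside $N_+$ or $N_-$, if there is one. Subtracting gives (b).
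\end{proof}

\begin{Prop}\label{relation}
There is a translation-invariant relation $\prec$ on $\mathcal D$, orienting each pair of distinct diagonals, such that
$$\nu+a<\nu+b\iff\delta(a)\prec\delta(b)$$
for all $\nu$ and all addable nodes $a\ne b$. On each component it is the usual order of $\Z$ or its reverse. It is transitive on any three pairwise non-adjacent diagonals.
\end{Prop}
\begin{proof}
\emph{Step 1: the comparison does not depend on $\nu$.} Choose $\p$ with $a\equiv b$, and let $c$ be a third addable node. If $c\equiv a$, Lemma~\ref{rho}(a) shows that adding $c$ preserves the comparison. Suppose $c\not\equiv a$. The two ways of reversing the sequence $a,b,c$ give
$$\rho_\nu(a,b)+\rho_{\nu+b}(a,c)+\rho_\nu(b,c)=\rho_{\nu+a}(b,c)+\rho_\nu(a,c)+\rho_{\nu+c}(a,b).$$
Adding $a$ does not change those $c^\pm$ which have the residue of $a$. So Lemma~\ref{rho} gives $\rho_{\nu+a}(c,b)=\rho_\nu(c,b)$. Likewise $\rho_{\nu+b}(c,a)=\rho_\nu(c,a)$. Hence $\rho_{\nu+c}(a,b)=\rho_\nu(a,b)$, and the comparison is again preserved. Every $\nu$ to which $a$ and $b$ are addable arises from the smallest one by such steps.

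We may now drop the subscript of $\psi$. By Lemma~\ref{rho}(b) and antisymmetry, any addable nodes $a\not\equiv b$ of $\nu$ satisfy
\begin{equation}\label{key}
\psi(a^+,b)+\psi(a^-,b)=\psi(a,b^+)+\psi(a,b^-).
\end{equation}

\emph{Step 2: sliding along a diagonal.} Let $a=(u,v,k)$ with $u>1$. Let $b$ lie in another component, or strictly south-west of $a$. Choose $\p$ with $\delta(a)+1\equiv\delta(b)$. By changing the rows of $\nu^{(k)}$ above $a$, we can make $a^+$ either $(u-1,v,k)$ or $(u,v+1,k)$, without changing $a^-$ or $b^\pm$. By \eqref{key}, these two nodes compare with $b$ in the same way. The transposed statement holds too.

For nodes in different components, the comparison therefore depends only on their diagonals. For such nodes and the above $\p$, \eqref{key} reads $\psi(a^+,b)=\psi(a,b^-)$. This is translation invariance.

\emph{Step 3: a single component.} Consider nodes on $(y,k)$ and $(y+D,k)$. They can be addable together exactly when the first lies between $1$ and $D-1$ rows below the second. If $D\ge3$, the slides of Step~2 connect all such pairs. Put $\epsilon_D(y)=1$ if the node on $(y,k)$ is the smaller one, and $\epsilon_D(y)=-1$ otherwise.

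Apply \eqref{key} with $b$ on $(y,k)$ and $a$ on $(y+D-1,k)$. If $D$ has an odd prime factor $e$, the corresponding $\p$ gives $\epsilon_D(y)=\epsilon_D(y-1)$. If $D\ge6$ is even, the prime with $e=2$ gives
$$z\,(\epsilon_D(y)-\epsilon_D(y-1))=z'\,(\epsilon_{D-2}(y+1)-\epsilon_{D-2}(y))$$
with $z,z'>0$. Starting from $D=6$, we conclude that $\epsilon_D$ is constant for every $D\ge3$.

For $D=4$ and $e=2$, \eqref{key} now gives $\psi(a^-,b)=\psi(a,b^+)$. If $a=(u,v,k)$, then $b$ is $(u+1,v-2,k)$ or $(u+2,v-1,k)$. The pairs $(a^-,b)$ and $(a,b^+)$ differ by a shift of one column in the first case, and of one row in the second. These shifts connect all pairs at distance $2$. So there is a constant sign $\epsilon_2$ as well.

Any three pairwise non-adjacent diagonals carry addable nodes of a single $\nu$. This gives the transitivity statement. In particular, $\epsilon_D=\epsilon_{D'}$ implies $\epsilon_{D+D'}=\epsilon_D$. Hence $\epsilon_D=\epsilon_{DD'}=\epsilon_{D'}$ for all $D,D'\ge2$. We orient adjacent diagonals by this common sign.
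\end{proof}

To handle adjacent diagonals, we need to read some comparisons from the layers.

\begin{lemma}\label{two}
Let $\varepsilon\in\O\otimes\H_r$ be an idempotent which has rank one on $V^\lambda$ and on $V^\mu$, where $\lambda\ne\mu$, and kills all other $V^\nu$. Let $\varepsilon_\lambda$ be its component in $\End V^\lambda$. If $\lambda$ is not a core, then $\lambda<\mu$ if and only if $\varepsilon_\lambda\in\O\L(\lambda)$.
\end{lemma}
\begin{proof}
If $\lambda<\mu$, then $\varepsilon\in\O\H_r^{\ge\lambda}$. Otherwise, each element of $\varepsilon\,\O\H_r^{\ge\lambda}\varepsilon$ has the form $z\varepsilon_\lambda$. Its trace $\tau(z\varepsilon_\lambda)=z/\mathbf s_\lambda$ lies in $\O$, so $z\ne1$.
\end{proof}

\begin{Theorem}\label{classify}
Every Murphy system is equivalent to $\{m^\prec_{\s\t}\}$ for exactly one translation-invariant total order $\prec$ on $\mathcal D$.
\end{Theorem}
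\begin{proof}
Let $\alpha,\beta$ be diagonals in different components, let $\eta=\pm1$, and take $\p=(\ct(\alpha)-\ct(\beta))$. There is a core $\nu$ with addable nodes $a$ on $\alpha$ and $b$ on $\beta$ such that $a^\pm,b^\pm\notin\nu$. Indeed, if $\beta=(d,k')$, take nested sets \eqref{beta} which both meet $\{d-2,d-1,d,d+1\}$ in $\{d-2,d-1\}$. Put
$$\lambda=\nu+a+a^\eta,\qquad\mu=\nu+b+b^\eta .$$
Then $\lambda$ is not a core. Take a primitive idempotent of the matrix factor of $\nu$. Multiply it by the idempotents on which $x_{|\nu|+1}$ and $x_{|\nu|+2}$ have the residues of $\alpha$ and $\alpha+\eta$. The product satisfies the hypothesis of Lemma~\ref{two}. Hence
\begin{equation}\label{domino}
\text{the layers at $\p$ determine whether $\lambda<\mu$.}
\end{equation}

We show that the relation in Proposition~\ref{relation} is transitive. Any $3$-cycle would have the form $\alpha\prec\beta\prec\alpha-\eta\prec\alpha$, with $\alpha,\beta,\eta$ as above. Then $\beta+\eta\prec\alpha$, and so
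$$\mu<\nu+b+a<\nu+a+a^{-\eta}<\lambda .$$
Now take any translation-invariant total order in which $\alpha$ precedes $\beta$. In its Murphy system, $\lambda\lhd\mu$. By Lemma~\ref{local}, it has the same layers at $\p$ as the given system. This contradicts \eqref{domino}.

So $\prec$ is a translation-invariant total order. By Lemma~\ref{local}, the given system and $\{m^\prec_{\s\t}\}$ have the same layers at all primes of types I and II. At any other height one prime, both layers are the image of $\O\otimes\H_r$. Layers are free $R$-modules, so each is the intersection of its localizations at height one primes. Thus the two systems are equivalent.

For uniqueness, \eqref{domino} shows that the layers determine $\prec$ between different components. They also determine the direction of component $k$. To see this, apply Lemma~\ref{two} with $e=2$ to the partitions $(2)$ and $(1,1)$ in component $k$, using the idempotent of their common residue sequence.
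\end{proof}

For $\ell=1$, the theorem says that Murphy's basis and its sign twist give the only two classes.

\section{Isomorphisms between simple modules}

Fix a specialization, with quantum characteristic $e$. Residues are now the images of contents in $\Bbbk$. Let $D^\prec(\lambda)$ be defined by the basis \eqref{mst}. By Theorem~\ref{classify} and Lemma~\ref{layer}(c), comparing these modules compares all Murphy systems.

For a residue $i$, list the addable $(+)$ and removable $(-)$ $i$-nodes of $\lambda$ in $\prec$-increasing order. Cancel adjacent pairs $+-$ for as long as possible. Let $\tilde f_i^\prec\lambda$ be obtained by adding the lowest surviving addable node, and let it be $0$ if there is none. Let $\mathcal K^\prec$ be the set of $\ell$-partitions reached from $\emptyset$ by these operators.

For a simple module $D$, put $d_{\mu D}=[\Bbbk\otimes S(\mu):D]$. This depends only on the formal character of $V^\mu$, and so not on the basis. By \cite{GL}, $D\cong D^\prec(\lambda)$ exactly when $\lambda$ is the $\unlhd$-least $\mu$ with $d_{\mu D}\ne0$. We need a refinement of this.

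\begin{lemma}\label{res}
If $D=D^\prec(\lambda)\ne0$ and $d_{\mu D}\ne0$, then there is a residue-preserving bijection $\beta:\lambda\to\mu$ with $\delta(a)\preceq\delta(\beta(a))$ for all $a$.
\end{lemma}
\begin{proof}
Choose $\s,\t\in\Std(\lambda)$ with $m^\prec_{\s\t}D\ne0$. Let $f=\prod_j\prod_\delta(x_j-\ct(\delta))$. Here $\delta$ runs over the $(d,k)$ with $|d|<r$ whose residue differs from that of the $j$th node of $\lambda$. On $V^\lambda$, the element $B_\s^*fY_\lambda B_\t\in\H_r$ acts as $z\,m^\prec_{\s\t}$, where $z\in R$ is non-zero in $\Bbbk$. So it is non-zero on $D$, and hence on $V^\mu$. Thus $fY_\lambda$ is non-zero at some weight of $V^\mu(G(p^\lambda))$. Now apply Lemma~\ref{weights}(c).
\end{proof}

The following is our main result on simple modules. As in \cite{A2,J}, the proof compares leading terms of decomposition matrices with those of a canonical basis.

\begin{Theorem}\label{main1}
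For every specialization and every translation-invariant order $\prec$, we have $D^\prec(\lambda)\ne0$ if and only if $\lambda\in\mathcal K^\prec$. If $\prec'$ is another such order and $\lambda=\tilde f^\prec_{i_r}\cdots\tilde f^\prec_{i_1}\emptyset\ne0$, then
$$D^\prec(\lambda)\cong D^{\prec'}\big(\tilde f^{\prec'}_{i_r}\cdots\tilde f^{\prec'}_{i_1}\emptyset\big).$$
\end{Theorem}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Simple modules and decomposition numbers factor over the $\sigma$-orbits of the parameters; see \cite{DM} and \cite[\S7.1]{K2}. So do the operators $\tilde f_i^\prec$ and the least elements for $\unlhd$. We may therefore assume that there is one orbit. We identify it with $\Z/e\Z$, or with $\Z$ if $e=\infty$.

Let $\Lambda$ be the sum of the fundamental weights given by the $\omega_k$. Let $B(\Lambda)$ be the crystal of the integrable module $V(\Lambda)$ for $U_{\mathsf v}(\widehat{\mathfrak{sl}}_e)$, or for $U_{\mathsf v}(\mathfrak{sl}_\infty)$. Let $\{G(b)\}$ be its canonical basis. At $\mathsf v=1$, $V(\Lambda)$ is generated by $\emptyset$ in the span of all $\ell$-partitions, with $F_i$ adding $i$-nodes. We use the following consequence of Ariki's theorem and of the modular branching rule; see \cite{A1,A2} and \cite[\S\S4--5]{BK}.

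\smallskip
\emph{The simple modules can be indexed as $D_b$, $b\in B(\Lambda)$, so that $P_b:=\sum_\mu d_{\mu D_b}\,\mu$ has these properties. The $P_b$ span the same space as the $G(b)|_{\mathsf v=1}$, and $P_b-G(b)|_{\mathsf v=1}$ has non-negative coefficients.}

\smallskip
This statement does not involve $\prec$. We now build a quantum Fock space adapted to $\prec$. Assume first that $e<\infty$.

Consider a decreasing block with $l$ components. Choose $l$ consecutive diagonals among those of residue $0$, say $(-n_1,k_1)\succ\cdots\succ(-n_l,k_l)$. Give $(d,k_j)$ the label $(d+n_j,j)$. By translation invariance, $\prec$ is the reverse of the lexicographic order of labels on each residue class. Attach to the block Uglov's Fock space of charge $(n_1,\ldots,n_l)$. Its standard basis gives a crystal basis with the rule stated above \cite[\S2]{U}.

By \cite[\S4]{U}, this space has a bar involution which fixes $\emptyset$ and commutes with the $F_i$. The involution is unitriangular in the following sense. Put $\chi(a+en,j)=a+e(j-1)+eln$ for $1\le a\le e$, and encode $\lambda$ by the set of all $\chi(\lambda^{(k_j)}_u-u+1+n_j,\,j)$. Then $\overline\lambda-\lambda$ involves only lexicographically smaller sets. Equivalently, it involves only smaller values of
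$$H(\lambda)=\sum_{a\in\lambda}\big(2^{\chi(n+1,j)}-2^{\chi(n,j)}\big),\qquad\text{where $(n,j)$ is the label of $\delta(a)$.}$$
On a residue class, $\chi(n+1,j)-\chi(n,j)$ is a positive constant and $\chi(n,j)$ increases with the label. So the summand strictly decreases along $\prec$ on each residue class.

For an increasing block, make the same construction after conjugating all components and negating residues.

Let $\mathcal F$ be the tensor product of these spaces, with the lowest block on the left and coproduct $F_i\mapsto F_i\otimes1+K_i\otimes F_i$. By the tensor product rule, its crystal operators are the $\tilde f_i^\prec$. The vector $\emptyset$ generates $V(\Lambda)$, so there is a crystal isomorphism $\kappa:B(\Lambda)\to\mathcal K^\prec$. The coefficients of $G(b)-\kappa(b)$ lie in $\mathsf v\Z[\mathsf v]$.

Compose the bar involutions of the factors with the quasi-$R$-matrix \cite[Chapter~4]{L}. This gives an antilinear map $\Psi$ on $\mathcal F$ which fixes $\emptyset$ and commutes with the $F_i$. Hence $\Psi$ fixes each $G(b)$. The non-identity terms of the quasi-$R$-matrix move nodes from lower blocks to higher ones.

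Let $\lambda_1,\ldots,\lambda_t$ be the parts of $\lambda$ in the blocks, starting from the lowest. Order $\Lambda_{\ell,r}$ totally by the lexicographic order on
$$(-|\lambda_1|,\ldots,-|\lambda_t|,-H(\lambda_1),\ldots,-H(\lambda_t)).$$
Then $\Psi(\lambda)-\lambda$ involves only larger terms. Also, a bijection as in Lemma~\ref{res} forces $\mu$ to be at least $\lambda$. Indeed, either it lowers the sequence of sizes lexicographically, or it preserves the blocks and weakly lowers each $H$.

If $e=\infty$, each residue occurs on one diagonal of each component. These $\ell$ diagonals are ordered in the same way for every residue. Use the single components, in this order, in place of the blocks. The bar involution of each factor fixes its standard basis, and we order by sizes, breaking ties arbitrarily. The same conclusions hold.

The least term of $G(b)$ has a bar-invariant coefficient in $\Z[\mathsf v]$. This coefficient is constant, so the least term is $\kappa(b)$. Write $D_b=D^\prec(\lambda(b))$. By Lemma~\ref{res}, the least term of $P_b$ is $\lambda(b)$. The two families span the same space at $\mathsf v=1$, so they have the same set of least terms. Thus $\kappa$ and $\lambda$ are bijections onto the same finite ordered set in each rank. Since $\kappa(b)$ occurs in $P_b$, $\lambda(b)$ is at most $\kappa(b)$ for every $b$. Hence $\lambda=\kappa$.

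We have shown that $D^\prec(\kappa(b))\cong D_b$, and the right side does not depend on $\prec$. The theorem follows.
\end{proof}

The matching can also be computed without a path to $\emptyset$. Let $\mathbf m$ be the Mullineux involution on $e$-restricted partitions. It is conjugation $\nu\mapsto\nu'$ when $e=\infty$. By \cite{K1,Br}, $\mathbf m$ is the bijection of the level one crystal which negates the residues of all arrows.

\begin{Theorem}\label{main2}
Let $\lambda\in\mathcal K^\prec$. In each case below, $D^\prec(\lambda)\cong D^{\prec'}(\mu)$.
\begin{enumerate}
\item Component $k$ is a block, and $\prec'$ reverses it. Then $\mu$ is obtained by replacing $\lambda^{(k)}$ with $\mathbf m(\lambda^{(k)})'$.
\item The diagonal $(d,k)$ immediately precedes $(d+m,k')$ for all $d$, where $k\ne k'$, and $\prec'$ exchanges all these pairs. If the two diagonals have different residues, then $\mu=\lambda$. Otherwise, form the sets \eqref{beta}. Read $\Z$ in increasing order, with opening brackets at $Z'\setminus Z$ and closing brackets at $Z\setminus Z'$. Then $\mu$ is obtained by moving every matched element to the other set.
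\end{enumerate}
For fixed $r$, the matching between any two orders is a finite composite of these maps and their inverses, with (a) applied from an increasing block to a decreasing one.
\end{Theorem}
\begin{proof}
(a) Here the block is increasing for $\prec$; the opposite passage is the inverse map. The letters from component $k$ form a consecutive subword of each signature. So $\tilde f_i^\prec$ either fixes $\lambda^{(k)}$ or acts on it by the level one operator. In particular, $\lambda^{(k)}$ is $e$-restricted. Which case occurs depends on the subword only through its reduced form. The map $\nu\mapsto\mathbf m(\nu)'$ is an isomorphism from the increasing level one crystal to the decreasing one. Hence $\lambda\mapsto\mu$ intertwines $\tilde f_i^\prec$ and $\tilde f_i^{\prec'}$, and Theorem~\ref{main1} applies.

(b) If the residues differ, no signature changes. Otherwise we use the argument of \cite{JL2}. For each $d$, the letters on $(d,k)$ and $(d+m,k')$ are consecutive. They form a signature of the pair $(\lambda^{(k)},\lambda^{(k')})$ in a tensor product of two level one $\mathfrak{sl}_\infty$-crystals. As in (a), the pair lies in the component of $(\emptyset,\emptyset)$, and the isomorphism exchanging the two factors intertwines $\tilde f_i^\prec$ and $\tilde f_i^{\prec'}$. This isomorphism is the combinatorial $R$-matrix for two columns. On this component it is given by the stated bracket rule \cite{NY,JL2}.

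For the last claim, note that the labels in rank $r$ depend only on the restriction of $\prec$ to the diagonals with $|d|<r$. Two orderings of a block with the same direction disagree on finitely many pairs up to translation. If they differ, they disagree on some consecutive pair, and exchanging it as in (b) reduces that number. So moves of type (b) connect any order to one which agrees, for $|d|<r$, with some $\prec_{\xi,\uc}$. Moves of type (a) connect this to $\prec_{\xi,0}$. Each $\prec_{\xi,0}$ agrees, for $|d|<r$, with an order having one increasing block. All orders of that kind are connected by moves of type (b).
\end{proof}

Let $D^{\xi,\uc}(\lambda)$ be defined by the basis $\{m^{\xi,\uc}_{\s\t}\}$. Proposition~\ref{rsbasis} and the two theorems answer the question in \cite{RS}.

\begin{cor}\label{rs}
Fix any specialization, $\xi\in\Sym_\ell$ and $\uc\in\{0,1\}^\ell$.
\begin{enumerate}
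\item If $D^{\xi,0}(\lambda)\ne0$, then $D^{\xi,0}(\lambda)\cong D^{\xi,\uc}(\mu)$, where $\mu^{(k)}=\lambda^{(k)}$ if $c_k=0$ and $\mu^{(k)}=\mathbf m(\lambda^{(k)})$ if $c_k=1$. Every non-zero $D^{\xi,\uc}(\mu)$ arises in this way.
\item We have $0\ne D^{\xi,0}(\lambda)\cong D^{1,0}(\nu)$ if and only if one sequence of residues leads from $\emptyset$ to $\hat\lambda$ for $\prec_{\xi,0}$ and to $\nu$ for $\prec_{1,0}$. In that case $\nu$ is obtained from $\hat\lambda$ by the moves of Theorem~\ref{main2}(b).
\end{enumerate}
\end{cor}

\begin{example}
Take the degenerate algebra in characteristic $3$, with $\omega=(0,0)$. For $\prec_{1,0}$, the residues $0,0,2,1$ lead from $\emptyset$ to $((1),(1^3))$. Since $\mathbf m(1^3)=(2,1)$,
$$D^{1,(0,0)}((1),(1^3))\cong D^{1,(0,1)}((1),(2,1)).$$
The characteristic zero rule would give $((1),(3))$, but $D^{1,(0,1)}((1),(3))=0$.
\end{example}

\begin{rem}
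For the degenerate algebra over $\mathbb C$ we have $e=\infty$, and Corollary~\ref{rs} recovers \cite[Theorems~5.3 and~5.9]{RS}. When $\uc=1^\ell$ and $\xi$ is the longest element, it gives the generalized Mullineux involution of \cite{JL1}.

Theorem~\ref{classify} is false for arbitrary cellular bases, so some condition like Definition~\ref{murphy} is needed. Take $\ell=2$, $r=3$ and $\xi=1$. Use $\uc=(0,0)$ when $\lambda^{(2)}=\emptyset$, and $\uc=(1,0)$ otherwise. The proof of Proposition~\ref{rsbasis} shows that this gives a cellular basis. Specialize so that $e=2$ and $\omega_1,\omega_2$ lie in different orbits. Then the cell modules in $V^{((1^3),\emptyset)}$ and $V^{((2),(1))}$ both have non-zero forms. But $\mathcal K^\prec$ omits the second label if component $1$ is increasing, and omits the first if it is decreasing.
\end{rem}

\end{document}
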